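# Sign-free sampling of Wigner functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sampling the Husimi function gives quantum expectation values to first order in the semiclassical parameter $\varepsilon$. Spectrogram expansions improve the order, but give some samples negative weights. We show that at second order the negative weights can be removed for every state. One draws a point from a mixture of Hermite spectrograms and moves it by an explicit random step, which depends only on the derivatives of the mixture up to order three at that point. The resulting distribution reproduces the expectations of smooth observables up to $O(\varepsilon^2)$, uniformly in the state. No probability distribution does better in general. The method can be run with polynomially many inner products with Hermite functions. Transporting the samples along classical trajectories approximates the quantum dynamics to the same order, with constants polynomial in the dimension.

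## 1. Introduction

Let $\psi\in L^2(\mathbb R^d)$ be normalized and let $0<\varepsilon\le1$. The Wigner function
$$\mathcal W_\psi(q,p)=(2\pi\varepsilon)^{-d}\int e^{ip\cdot y/\varepsilon}\,\psi(q-\tfrac y2)\overline{\psi(q+\tfrac y2)}\,dy$$
turns expectation values of Weyl operators into phase space integrals,
$$\langle\psi,\mathrm{op}(a)\psi\rangle=\int_{\mathbb R^{2d}}a(z)\,\mathcal W_\psi(z)\,dz .$$
If $\mathcal W_\psi$ were a probability density, one could draw points from it, move them along classical trajectories and take averages. By Egorov's theorem, this would give the quantum evolution of expectation values up to $O(\varepsilon^2)$. By Hudson's theorem [11, 18], however, $\mathcal W_\psi$ is nonnegative only if $\psi$ is a Gaussian.

The Husimi function is always a probability density, but it is only first order accurate. Keller, Lasser and Ohsawa [16] recovered the second order with a signed combination $\mu^2_\psi$ of Hermite spectrograms, and Keller [13] extended this to all orders. These combinations are again not probability densities. The original question therefore remains: *can one sample, for every state, a single probability distribution that is as accurate as the classical propagation itself?*

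We answer this question affirmatively. Let $H$ be the Husimi function, smoothed once more by a Gaussian. We draw $Z$ from $H$ and set
$$R=Z+\sqrt\varepsilon\,(m+U).$$
The vector $m$ and the law of the centered random vector $U$ are explicit functions of the first three derivatives of $\log H$ at $Z$. Our results are as follows.

- For every state, $\langle\psi,\mathrm{op}(a)\psi\rangle=\mathbb E\,a(R)+O(\varepsilon^2)$. The step from $Z$ to $R$ takes $O(d^4)$ operations, and the error constant is $O(d^3)$ (Theorem 1).
- An averaged variant has error constant $O(d^2)$. In the worst case, no probability distribution has an error smaller than $cd^2\varepsilon^2$ (Theorem 2).
- One Husimi sample and polynomially many inner products with Hermite functions suffice to produce a second order sample (Theorem 3). These are the ingredients of the signed method in [13].
- The classical trajectories starting from $R$ approximate the quantum dynamics with error $O(d^3\varepsilon^2)$ (Theorem 4).

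The precise norms of the observable are given in the theorems. We do not analyse the cost of drawing a Husimi sample or of evaluating an inner product, since these depend on how $\psi$ is given.

### 1.1. Outline

We fix notation in §2.1 and state the construction and the main results in §2.2. The proof has two parts. In §2.3 we show that the prescribed moments of $U$ belong to a probability distribution, and in §2.4 that they give the right expectation values. Optimality is proved in §2.5, and §2.6 contains examples. In §3 we turn to the finite algorithm and to quantum dynamics. Two auxiliary lemmas are proved in the appendices.

### 1.2. Related Research

Signed spectrogram approximations were developed in [16, 13, 15] and are surveyed in [17]. The method of [14] keeps the Husimi samples and corrects the observables and the flow instead.

Positive phase space distributions that depend nonlinearly on the density matrix also have a history. Those of Cohen and Zaparovanny [4] have the correct marginals. Budiyono and Rohrlich [3] reproduce suitably ordered observables of degree at most two in the momentum, by adding a random multiple of $\nabla\log|\psi|^2$ to the Bohmian momentum. The last term of our covariance (4) is a phase space analogue of their idea. We know of no earlier sampling rule that is second order accurate for all states and all smooth observables.

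For nonnegative symbols, Theorem 1 contains the Fefferman–Phong inequality $\mathrm{op}(a)\ge-C\varepsilon^2$ [6]. See [19, 1] for refinements of that inequality; [19] uses the anti-Wick calculus. Conversely, a Hahn–Banach argument deduces from the inequality that some positive measure of second order accuracy exists. This argument does not identify the measure or allow one to sample it, and the content of our result is the explicit local rule. Our proof uses neither the inequality nor the decomposition into squares on which its usual proofs rest.

Recovering posterior moments from derivatives of a logarithmic density is classical in statistics, where it is known as Tweedie's formula [5, 20]; see also [12]. There, the density to be recovered is nonnegative. For Egorov's theorem we refer to [2, 17], and for dimension-explicit bounds of order $\sqrt\varepsilon$ to [9].

## 2. A probabilistic phase space representation

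### 2.1. Spectrograms and notation

Put $n=2d$ and $J(q,p)=(-p,q)$. Let $\gamma_s$ be the centered Gaussian density on $\mathbb R^n$ with covariance $sI$. Inner products are antilinear in the first argument. Unless stated otherwise, $C$ and $c$ denote positive absolute constants.

For a multilinear form $F$, we write $\|F\|$ for its supremum over unit vectors and $|F|$ for the Euclidean norm of its entries. The corresponding scalar product is $F:G$, and $F[v]$ is the form obtained by fixing the first argument. Observables are real and belong to $C_b^\infty$, the space of smooth functions with bounded derivatives of all orders. We set $\|a\|_{C^k}=\max_{0\le j\le k}\|D^ja\|_\infty$.

We recall some standard facts [7, 10, 13]. Let $\varphi_k$, $k\in\mathbb N^d$, be the $\varepsilon$-scaled Hermite functions, and let $T_z$ be the Heisenberg–Weyl operators. The Hermite spectrograms
$$S_k(z)=(\mathcal W_\psi*\mathcal W_{\varphi_k})(z)=(2\pi\varepsilon)^{-d}|\langle T_z\varphi_k,\psi\rangle|^2$$
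are probability densities, and $S_0=\mathcal W_\psi*\gamma_{\varepsilon/2}$ is the Husimi function. The signed density of [16] is $\mu^2_\psi=S_0-\frac\varepsilon4\Delta S_0$. Its accuracy is known, and we record it in the form we need.

**Lemma 1.** *Let $r(a)=\frac1{32}\|\mathrm{op}(\Delta^2a)\|_{L^2\to L^2}$. Then*
$$\Big|\langle\psi,\mathrm{op}(a)\psi\rangle-\int a\,\mu^2_\psi\Big|\le\varepsilon^2r(a).$$

*Proof.* The difference is the expectation of the Weyl operator with symbol
$$a-e^{\varepsilon\Delta/4}(1-\tfrac\varepsilon4\Delta)a=\frac{\varepsilon^2}{16}\int_0^1\theta\,e^{\theta\varepsilon\Delta/4}\Delta^2a\,d\theta .$$
Convolving a symbol with a probability density averages unitary conjugates of the operator, so it does not increase the norm. ∎

By the Calderón–Vaillancourt theorem, $r(a)$ is bounded uniformly in $\varepsilon\le1$. If $a$ depends only on position or only on momentum, then $r(a)\le d^2\|D^4a\|_\infty/8$.

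Fix $0<\kappa\le\frac12$ and put $\sigma=\frac12+\kappa$. One may take $\kappa=\frac12$ everywhere except in §3.1. By the generating function of the Laguerre polynomials, $\gamma_{\sigma\varepsilon}=\sum_kw_k\mathcal W_{\varphi_k}$ with $w_k=\kappa^{|k|}(1+\kappa)^{-|k|-d}$. Hence
$$H:=S_0*\gamma_{\kappa\varepsilon}=\mathcal W_\psi*\gamma_{\sigma\varepsilon}=\sum_kw_kS_k \tag{1}$$
is a smooth, strictly positive mixture of Hermite spectrograms. It is the density of
$$Z=Y+\sqrt{\kappa\varepsilon}\,\xi, \tag{2}$$
where $Y\sim S_0$ and $\xi\sim N(0,I)$ are independent.

### 2.2. The sampling rule

We first need random vectors with prescribed moments. Let $\Sigma\ge0$ be a matrix with eigenvalues $\lambda_i$ and orthonormal eigenvectors $f_i$, and let $\Theta$ be a symmetric trilinear form. With the convention $0/0=0$, put
$$K(\Sigma,\Theta)=\sum_i\frac{|\Theta[f_i]|^2}{\lambda_i}=\lim_{t\downarrow0}\big|(\Sigma+tI)^{-1/2}\Theta\big|^2\in[0,\infty],$$
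where the matrix acts on the first index. Thus $K$ is decreasing in $\Sigma$, and $\sqrt K$ is subadditive in $\Theta$.

**Lemma 2.** *If $K(\Sigma,\Theta)<\infty$, there is an explicit centered random vector $U(\Sigma,\Theta)$ with covariance $\Sigma$, third moment tensor $\Theta$, and*
$$\mathbb E|U|^4\le C\big((\operatorname{tr}\Sigma)^2+nK(\Sigma,\Theta)\big).$$
*It can be sampled in $O(n^4)$ operations.*

The construction is given in Appendix A. We count operations on real numbers, and charge $O(n^3)$ for a symmetric eigendecomposition.

**Definition 1.** Let $u_j(z)=\varepsilon^{j/2}D^j\log H(z)$. Define a vector, a symmetric matrix and a symmetric trilinear form, all depending on $z$, by
$$m=\sigma u_1, \tag{3}$$
$$\Sigma[v,v]=\sigma|v|^2+\sigma^2u_2[v,v]+\tfrac14u_2[Jv,Jv]+\tfrac14(u_1\cdot Jv)^2, \tag{4}$$
$$\Theta[v,v,v]=\sigma^3u_3[v,v,v]-\tfrac34\sigma\,u_3[v,Jv,Jv]. \tag{5}$$
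Draw $Z$ as in (2). Given $Z$, draw $U=U(\Sigma(Z),\Theta(Z))$, and set
$$R=Z+\sqrt\varepsilon\,\big(m(Z)+U\big).$$

The terms without $J$ are the cumulants that Tweedie's formula would give if $\mathcal W_\psi$ were a probability density. For a signed Wigner function they need not be the cumulants of any distribution. We will see that the terms with $J$ repair this at every point, while their contribution to the third order Taylor expansion of an observable averages exactly to zero.

**Theorem 1 (Sign-free sampling).** *For every normalized $\psi\in L^2(\mathbb R^d)$ and every $z$, one has $\Sigma(z)\ge0$ and $K(\Sigma(z),\Theta(z))<\infty$. Thus $R$ is well defined. For all $a\in C_b^\infty$,*
$$\Big|\int a\,\mu_\psi^2-\mathbb E\,a(R)\Big|\le C\kappa^{-6}d^3\varepsilon^2\|D^4a\|_\infty . \tag{6}$$
*In particular, for $\kappa=\frac12$,*
$$\big|\langle\psi,\mathrm{op}(a)\psi\rangle-\mathbb E\,a(R)\big|\le\varepsilon^2\big(Cd^3\|D^4a\|_\infty+r(a)\big). \tag{7}$$

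Averaging the local moments over the Gaussian $\xi$ in (2) gives the best possible dependence on the dimension.

**Theorem 2 (Optimality).**

(a) *For every normalized $\psi$, the random point $R^*$ defined in (14) below satisfies (7) with $d^2$ in place of $d^3$.*

(b) *For every $d$ there are a normalized Schwartz function $\psi$ and an $a\in C_c^\infty$ with $\|D^4a\|_\infty\le1$, both independent of $\varepsilon$, with the following property. For all sufficiently small $\varepsilon$ and every probability measure $P$ on $\mathbb R^{2d}$,*
$$\Big|\langle\psi,\mathrm{op}(a)\psi\rangle-\int a\,dP\Big|\ge cd^2\varepsilon^2 .$$

The two bounds match, since $\limsup_{\varepsilon\to0}r(a)\le\frac1{32}\|\Delta^2a\|_\infty\le d^2/8$ in (b); see [22].

**Remark 1.** No rule that is linear in the density matrix can improve on the first order. This is a form of the known unsharpness principle, compare [21]. Indeed, such a rule defines a positive unital linear map $Q$ from functions to operators, so that $Q(|f|^2)\ge Q(f)^*Q(f)$ for complex $f$. Suppose that $Q(b)=\mathrm{op}(b)+o(\varepsilon)$ in norm for every $b\in C_c^\infty$. Applied to $f$ and to $\bar f$, the Weyl calculus then gives $\pm\mathrm{op}(i\{\bar f,f\})\ge-o(1)$. This is false unless $\{\bar f,f\}=0$.

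**Remark 2.** Theorem 1 also holds for mixed states. One only has to average the inner products in the proof over a decomposition into pure states.

### 2.3. Positivity of the local moments

The dilation $z\mapsto\sqrt\varepsilon z$ reduces (6) to the case $\varepsilon=1$, which we assume in §2.3 and §2.4. Put $u=\log H$. Differentiating $H=S_0*\gamma_\kappa$ gives
$$\frac{D^jH}{H}(Z)=\kappa^{-j/2}\,\mathbb E\Big[\frac{D^j\gamma_1}{\gamma_1}(\xi)\,\Big|\,Z\Big]. \tag{8}$$
Hence, for fixed unit vectors $v_1,\dots,v_j$ and $1\le s<\infty$,
$$\big\|(H^{-1}\partial_{v_1}\cdots\partial_{v_j}H)(Z)\big\|_{L^s}\le C_{j,s}\,\kappa^{-j/2}. \tag{9}$$
Summing over coordinates, we obtain
$$\mathbb E|m(Z)|^4+\mathbb E(\operatorname{tr}\Sigma(Z))^2\le C\kappa^{-2}n^2. \tag{10}$$

The next proposition is the step where the quantum origin of $H$ is used.

**Proposition 1.** *At every point,*
$$\Sigma[v,v]\ge\tfrac14(\partial_{Jv}u)^2\qquad(v\in\mathbb R^n), \tag{11}$$
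*and $K(\Sigma,\Theta)$ is finite. Moreover, $\mathbb E\,K(\Sigma(Z),\Theta(Z))\le C\kappa^{-6}n^2$.*

*Proof.* Let
$$E_z=\mathrm{op}(\gamma_\sigma(\cdot-z))=(2\pi)^{-d}\sum_kw_k\,|T_z\varphi_k\rangle\langle T_z\varphi_k| .$$
This operator is nonnegative, and $H(z)=\langle\psi,E_z\psi\rangle$. Its kernel is a Schwartz function depending smoothly on $z$, so it acts on tempered distributions.

Write $\hat v$ for the Weyl quantization of $w\mapsto v\cdot w$, and put $A=\sigma I+\frac i2J$. The matrix $A$ is Hermitian, with eigenvalues $\kappa$ and $1+\kappa$. The Weyl symbols of $\hat v\,\mathrm{op}(b)$ and $\mathrm{op}(b)\,\hat v$ are $(v\cdot w)b\pm\frac i2\partial_{Jv}b$. For our Gaussian symbol this means
$$\hat vE_z=(v\cdot z+\partial_{\bar Av})E_z,\qquad E_z\hat v=(v\cdot z+\partial_{Av})E_z. \tag{12}$$
Here the derivatives act on $z$ and are complex linear in the direction.

Fix $z_0$ and consider the nonnegative Hermitian form
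$$(\phi,\chi)=\langle\phi,E_{z_0}\chi\rangle/H(z_0).$$
Then $(\psi,\psi)=1$, and $\phi_v=\hat v\psi-(\psi,\hat v\psi)\psi$ is orthogonal to $\psi$. By the first identity in (12), every tempered distribution $\chi$ satisfies
$$(\phi_v,\chi)=\partial_{\bar Av}\,\frac{\langle\psi,E_z\chi\rangle}{H(z)}\,\bigg|_{z=z_0}. \tag{13}$$

Take first $\chi=\hat v\psi$. By (12), the quotient in (13) is $v\cdot z+\partial_{Av}u$. Therefore
$$0\le(\phi_v,\phi_v)=\sigma|v|^2+D^2u[\bar Av,Av]=\Sigma[v,v]-\tfrac14(\partial_{Jv}u)^2 .$$
This proves (11), and shows that $(\phi_v,\phi_v)\le\Sigma[v,v]$.

Next let $e_1,\dots,e_n$ be the standard basis, and put
$$b_j(z)=z_j+\partial_{Ae_j}u(z),\qquad c_j=b_j(z_0),\qquad\chi_{jk}=(\hat e_j-c_j)(\hat e_k-c_k)\psi .$$
Using (12) twice, we find that for $\chi=\chi_{jk}$ the quotient in (13) equals
$$(b_j-c_j)(b_k-c_k)+\partial_{Ae_j}b_k .$$
The product vanishes to second order at $z_0$, so
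$$(\phi_v,\chi_{jk})=D^3u[\bar Av,Ae_j,Ae_k].$$
The singular values of $A$ are at least $\kappa$, and $D^3u$ is real. Hence
$$\sum_{j,k}|(\phi_v,\chi_{jk})|^2\ge\kappa^4\Big(\sigma^2|D^3u[v]|^2+\tfrac14|D^3u[Jv]|^2\Big)\ge c\kappa^4|\Theta[v]|^2 .$$
The last inequality follows from the polarized form of (5),
$$\Theta[v,w,w']=\sigma^3u_3[v,w,w']-\tfrac\sigma4\big(u_3[v,Jw,Jw']+u_3[Jv,w,Jw']+u_3[Jv,Jw,w']\big).$$

The real and imaginary parts of $v\mapsto(\phi_v,\chi)$ are linear functionals. By the Cauchy–Schwarz inequality, their squares are at most $\Sigma[v,v]\,(\chi,\chi)$. Thus they vanish on the kernel of $\Sigma$, and
$$\sum_{\lambda_i>0}\lambda_i^{-1}|(\phi_{f_i},\chi)|^2\le2(\chi,\chi).$$
Consequently,
$$K(\Sigma(z_0),\Theta(z_0))\le C\kappa^{-4}\sum_{j,k}(\chi_{jk},\chi_{jk})<\infty .$$

Finally, by (12), one obtains $H(z_0)(\chi_{jk},\chi_{jk})$ by applying four operators to $H$ and evaluating at $z_0$. Each of them is
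$$(z-z_0)_l+\partial_{Ae_l}-\partial_{Ae_l}u(z_0),\qquad l\in\{j,k\},$$
or its complex conjugate. So $(\chi_{jk},\chi_{jk})$ is a sum of boundedly many products of the quotients in (9), with bounded coefficients and total order at most four. For $z_0=Z$, Hölder's inequality bounds its expectation by $C\kappa^{-2}$. Summing over $j$ and $k$ completes the proof. ∎

### 2.4. Proof of the main result

Let $M_1,M_2,M_3$ be the moment tensors of $R-Z$ given $Z=z$, and put
$$P_a=a+Da:M_1+\tfrac12D^2a:M_2+\tfrac16D^3a:M_3 .$$

**Proposition 2.** *For $a\in C_c^\infty$,*
$$\Big|\mathbb E\,P_a(Z)-\int a\,\mu^2_\psi\Big|\le C\kappa^{-1}n^2\|D^4a\|_\infty .$$

*Proof.* Assume $\|D^4a\|_\infty\le1$. We have
$$M_2[v,v]=(m\cdot v)^2+\Sigma[v,v],\qquad M_3[v,v,v]=(m\cdot v)^3+3(m\cdot v)\Sigma[v,v]+\Theta[v,v,v].$$
Inserting (3)–(5) and using $H=e^u$ gives
$$\begin{aligned}
HM_1[v]&=\sigma\,\partial_vH,\\
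HM_2[v,v]&=\sigma|v|^2H+\sigma^2\partial_v^2H+\tfrac14\partial_{Jv}^2H,\\
HM_3[v,v,v]&=3\sigma^2|v|^2\partial_vH+\sigma^3\partial_v^3H+\tfrac34\sigma\big(\partial_vu\,\partial_{Jv}^2H-H\,\partial_{Jv}^2\partial_vu\big).
\end{aligned}$$

We first show that the terms containing $J$ cancel. Put $\tilde\partial_j=\partial_{Je_j}$ and
$$\mathcal B(f,g)=\sum_{j,k}\partial_j\partial_kf\;\tilde\partial_j\tilde\partial_kg .$$
Since $J$ is antisymmetric, $\sum_j\tilde\partial_j\partial_j=0$. If we integrate by parts twice, all terms in which a derivative falls on $f$ therefore vanish. This gives
$$\int h\,\mathcal B(f,g)=\int g\,\mathcal B(f,h)\qquad(f\in C_c^\infty,\ \ g,h\in C^\infty).$$
The contribution of the terms with $J$ to $\int P_aH$ is
$$\frac18\int\mathcal B(a,H)+\frac\sigma8\sum_i\int\big(\partial_iu\,\mathcal B(\partial_ia,H)-H\,\mathcal B(\partial_ia,\partial_iu)\big).$$
The identity with $h=1$ and with $h=\partial_iu$ shows that it is zero.

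We integrate the remaining terms by parts as well. The two multiples of $\sigma^2\int H\Delta^2a$ cancel, and
$$\mathbb E\,P_a(Z)=\int H\big(a-\tfrac\sigma2\Delta a\big)-\frac{\sigma^3}6\int D^2\Delta a:D^2H .$$
By (8), the last integral equals $\kappa^{-1}\mathbb E\big[D^2\Delta a(Z)[\xi,\xi]-\Delta^2a(Z)\big]$. Its modulus is at most $2\kappa^{-1}n^2$.

Since $\|\Delta^2a\|_\infty\le n^2$, the heat equation gives, uniformly on $\mathbb R^n$,
$$\gamma_\kappa*a=a+\tfrac\kappa2\Delta a+O(n^2),\qquad\gamma_\kappa*\Delta a=\Delta a+O(n^2).$$
As $\sigma-\kappa=\frac12$, the first integral is $\int S_0(a-\frac14\Delta a)+O(n^2)=\int a\,\mu_\psi^2+O(n^2)$. ∎

*Proof of Theorem 1.* By Proposition 1, $R$ is well defined. Lemma 2, (10) and Proposition 1 give
$$\mathbb E|R-Z|^4\le C\kappa^{-6}n^3 .$$
For $a\in C_c^\infty$, Taylor's formula at $Z$ yields
$$|\mathbb E\,a(R)-\mathbb E\,P_a(Z)|\le\tfrac1{24}\|D^4a\|_\infty\,\mathbb E|R-Z|^4 .$$
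Together with Proposition 2 this proves (6). For $a\in C_b^\infty$, apply (6) to $\chi(\cdot/L)a$, where $\chi$ is a cutoff function, and let $L\to\infty$. Lemma 1 then gives (7). ∎

### 2.5. Optimality

*Proof of Theorem 2(a).* Take $\varepsilon=1$ and $\kappa=\frac12$, so that $\sigma=1$. As before, we may assume that $a\in C_c^\infty$ and $\|D^4a\|_\infty\le1$.

With an independent $\eta\sim N(0,I)$, put
$$X=Z+m(Z)+\Sigma(Z)^{1/2}\eta .$$
By (10), $\mathbb E|X-Z|^4+\mathbb E|X-Y|^4\le Cn^2$. Given $Z$, the point $X$ has the same mean and covariance as $R$, and its third central moment is zero. Taylor's formula and Proposition 2 give
$$\int a\,\mu^2_\psi=\mathbb E\,a(X)+\tfrac16\,\mathbb E\big[D^3a(Z):\Theta(Z)\big]+O(n^2).$$

Up to a constant, $u(z)+|z|^2=\log\int e^{2y\cdot z-|y|^2}S_0(y)\,dy$. Hence $D^3u(Z)$ is the third central moment of $-\sqrt2\,\xi$ given $Z$. Every symmetric trilinear form $F$ therefore satisfies
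$$|F:\Theta(Z)|\le C\|F\|\,\mathbb E\big[|\xi|^3\,\big|\,Z\big].$$
Since $\|D^3a(Z)-D^3a(Y)\|\le|\xi|$, Hölder's inequality allows us to replace $D^3a(Z)$ by $D^3a(Y)$, with an error $O(n^2)$.

Now condition on $Y$. Let $\bar X$ and $\Gamma$ be the conditional mean and covariance of $X$, and let $\bar\Theta=\mathbb E[\Theta(Z)\,|\,Y]$. By (11),
$$\Gamma[v,v]\ge\operatorname{Var}\big(v\cdot Z+\partial_vu(Z)\,\big|\,Y\big)+\tfrac14\operatorname{Var}\big(\partial_{Jv}u(Z)\,\big|\,Y\big).$$
Let $f(z)=v\cdot z+\partial_vu(z)$ or $f=\partial_{Jv}u$. Gaussian integration by parts, which (9) justifies for almost every $Y$, gives
$$\mathbb E[D^2f(Z)\,|\,Y]=2\,\mathbb E\big[f(Z)(\xi\xi^T-I)\,\big|\,Y\big].$$
For symmetric $B$ one has $\operatorname{Var}(B[\xi,\xi])=2|B|^2$. Consequently,
$$\big|\mathbb E[D^2f(Z)\,|\,Y]\big|^2\le8\operatorname{Var}(f(Z)\,|\,Y).$$
The polarized form of (5) now shows that $|\bar\Theta[v]|^2\le C\,\Gamma[v,v]$. Thus $K(\Gamma/2,\bar\Theta)\le Cn$.

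Let $\tau$ be an independent random variable that equals $2$ with probability $1/8$ and $0$ otherwise. Then $\mathbb E\tau^2=\frac12$ and $\mathbb E\tau^3=1$. Define
$$R^*=\bar X+\tau(X-\bar X)+U(\Gamma/2,\bar\Theta), \tag{14}$$
where the last term is drawn independently of $(X,\tau)$ given $Y$. By Lemma 2, $\mathbb E|R^*-Y|^4\le Cn^2$.

Given $Y$, the vectors $R^*-Y$ and $X-Y$ have the same first two moments, and their third moments differ by $\bar\Theta$. Taylor's formula at $Y$ gives
$$\mathbb E\,a(R^*)=\mathbb E\,a(X)+\tfrac16\,\mathbb E\big[D^3a(Y):\bar\Theta\big]+O(n^2)=\int a\,\mu^2_\psi+O(n^2).$$
Rescaling and Lemma 1 finish the proof. ∎

*Proof of Theorem 2(b).* It suffices to find $a\ge0$ with $\|D^4a\|_\infty\le C$ and
$$\lim_{\varepsilon\to0}\varepsilon^{-2}\langle\psi,\mathrm{op}(a)\psi\rangle\le-cd^2 .$$
Let $\chi$ be a smooth radial cutoff with a fixed profile and values in $[0,1]$, supported in the unit ball and equal to one on the ball of radius $\frac12$. We take a positive Schwartz function $\psi=\sqrt\rho$ and
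$$a(q,p)=\chi(p)\,G(q)[p,p],$$
where $G\ge0$ is a smooth matrix function with compact support. The definition of the Wigner function gives $\int pp^T\,\mathcal W_\psi\,dp=-\frac{\varepsilon^2}4\rho\,D^2\log\rho$. After the substitution $p=\varepsilon p'$, dominated convergence yields
$$\lim_{\varepsilon\to0}\varepsilon^{-2}\langle\psi,\mathrm{op}(a)\psi\rangle=-\frac14\int\rho\;G:D^2\log\rho\;dq . \tag{15}$$

For $d=1$, choose $\log\rho$ with positive second derivative on an interval, and $G\ne0$ supported there.

Let $d=2\ell$. We use symmetric $\ell\times\ell$ matrices $B_1,\dots,B_\ell$ such that
$$|B_k|^2=c_0\ell,\qquad\|B(\nu)\|\le|\nu|\quad\text{for }B(\nu)=\sum_k\nu_kB_k .$$
To obtain them, give the entries on and above the diagonal the values $\pm\sqrt{c_0/\ell}$, with independent signs. For fixed unit vectors, Hoeffding's inequality gives
$$\mathbb P\big(|B(\nu)[x,x']|>\tfrac14\big)\le2e^{-\ell/(64c_0)} .$$
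The unit sphere has a $\frac14$-net with at most $9^\ell$ points, and the norm of a trilinear form is at most four times its maximum on this net. A union bound shows that a small absolute constant $c_0$ works.

Write $q=(x,y)\in\mathbb R^\ell\times\mathbb R^\ell$ and $\nu_k=y_k-\frac12B_k[x,x]$. For a constant $0<s\le1$, let
$$\rho\propto\exp\big(-4\ell|x|^2-4\ell|\nu|^2/s^2\big).$$
Under $\rho$, the vectors $x$ and $\nu'=\nu/s$ are independent, each with law $N(0,I/(8\ell))$. The vector fields $X_j=\big(e_j,((B_kx)_j)_k\big)$ annihilate $\nu$. Hence
$$D^2\log\rho\,[X_i,X_j]=8\ell\,\big(s^{-1}B(\nu')-I\big)_{ij}.$$
Choose
$$G=\chi(x)\chi(\nu')\sum_{i,j}\big(I+B(\nu')\big)_{ij}\,X_iX_j^T\ \ge0 .$$
Terms that are odd in $\nu'$ integrate to zero, and $\chi$ is radial. So the integral in (15) equals
$$8\ell^2\;\mathbb E\chi(x)\;\mathbb E\big[\chi(\nu')\big(c_0s^{-1}|\nu'|^2-1\big)\big].$$
Markov's inequality gives $\mathbb E\chi(x)\ge\frac12$. The probability that $\frac1{16}\le|\nu'|^2\le\frac14$ is positive for each $\ell$ and tends to one. Thus $\mathbb E[\chi(\nu')|\nu'|^2]\ge c$, and for a small absolute constant $s$ the integral is at least $\ell^2$.

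With $\pi=p_x+B(p_y)x$, the observable is
$$a=\chi(p)\chi(x)\chi(\nu')\,\big(I+B(\nu')\big)[\pi,\pi].$$
It is composed of a fixed number of radial cutoffs and multilinear maps of bounded norm, and it is supported in a ball of fixed radius. The chain rule gives $\|D^4a\|_\infty\le C$.

For $d=2\ell+1$, multiply $\rho$ by a normalized factor $e^{-4q_d^2}$ and $G$ by $\chi(q_d)$. This loses at most a factor of two in (15). ∎

### 2.6. Examples

Let $\varepsilon=1$ and $\kappa=\frac12$. For $\psi=\varphi_0$ one has $H=\gamma_{3/2}$, and therefore
$$m=-\tfrac23z,\qquad\Sigma=\tfrac16I+\tfrac19(Jz)(Jz)^T,\qquad\Theta=0 .$$
The covariance of $R$ is $(\frac16+\frac16+\frac16)I=\frac12I$. This is the covariance of the Wigner function, whereas that of the Husimi function is $I$.

For $d=1$ and $\psi=\varphi_1$, one finds $H=(\frac13+\frac29|z|^2)\gamma_{3/2}$, so (3)–(5) are rational functions. For a finite superposition of Gaussian wave packets in any dimension, $H$ is a finite sum of complex Gaussians, and (3)–(5) are again available in closed form.

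## 3. Applications

### 3.1. Quantum expectations from finitely many inner products

The average of $a$ over $M$ independent copies of $R$ has the bias (7) and a standard deviation of at most $\|a\|_\infty/\sqrt M$. All weights equal $1/M$, so the estimate respects every pointwise inequality between observables.

If $H$ is not known in closed form, one can truncate the series (1). We have not optimized the exponent in the following theorem.

**Theorem 3.** *There are absolute constants $C,c$ and a randomized algorithm with the following properties. It takes one sample of the Husimi function and evaluates $\langle T_Z\varphi_k,\psi\rangle$ at a single point $Z$, for at most $(2d/\varepsilon)^c$ indices $k$. After at most $(2d/\varepsilon)^c$ further operations it returns a point $\tilde R$ such that*
$$\big|\langle\psi,\mathrm{op}(a)\psi\rangle-\mathbb E\,a(\tilde R)\big|\le\varepsilon^2\big(Cd^c\|a\|_{C^4}+r(a)\big)$$
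*for all normalized $\psi$ and all $a\in C_b^\infty$. For fixed $d$, both counts are $O(\log^d(2/\varepsilon))$.*

*Proof.* Put $\delta=\varepsilon^2$ and $\kappa=1/(2d(d+1))$, and assume $\|a\|_{C^4}\le1$. After the dilation of §2.3, the semiclassical parameter is one, $\|a\|_{C^3}\le1$ and $\|D^4a\|_\infty\le\delta$.

*Truncation.* Let $H_N=\sum_{|k|\le N}w_kS_k$. For $B=|\varphi_k\rangle\langle\varphi_k|$ we iterate the identity
$$\partial_v(T_zBT_z^*)=-i\,T_z[\widehat{Jv},B]T_z^*$$
and use the ladder relations. For $|\alpha|\le3$, this writes $\partial^\alpha S_k$ as a sum of boundedly many terms $(2\pi)^{-d}\langle\psi,T_z\varphi_l\rangle\langle T_z\varphi_{l'},\psi\rangle$ with $|l|,|l'|\le|k|+3$. The coefficients are explicit and at most $C(1+|k|)^{3/2}$.

By the Cauchy–Schwarz inequality, $\|\partial^\alpha S_k\|_{L^1}\le C(1+|k|)^{3/2}$. At most $d^j$ indices have $|k|=j$, so
$$\|\partial^\alpha(H-H_N)\|_{L^1}\le C\sum_{j>N}(1+j)^{3/2}(d\kappa)^j\le C(d+1)^{-N}.$$
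Let $x$ and $x'$ be the vectors with entries $(\partial^\alpha H/H)(Z)$ and $(\partial^\alpha(H-H_N)/H)(Z)$, for $|\alpha|\le3$. By (9) and the last estimate,
$$\mathbb E|x|\le Cd^6,\qquad\mathbb E|x'|\le Cd^3(d+1)^{-N}.$$

The entries of $m,\Sigma,\Theta$ are polynomials of degree at most three in $x$, each with boundedly many bounded coefficients. Let $\tilde m,\tilde\Sigma,\tilde\Theta$ be computed from $H_N$ instead of $H$. They are the same polynomials in $(x-x')/(1-x'_0)$.

Choose the least $N$ with $(d+1)^N\ge(2d/\delta)^{c_1}$, where $c_1$ is a large absolute constant. By Markov's inequality, there is an event $\Omega$, determined by $Z$ and of probability at least $1-\delta$, on which $|x'_0|\le\frac12$ and
$$|\tilde m-m|+|\tilde\Sigma-\Sigma|+|\tilde\Theta-\Theta|\le\delta .$$

*The algorithm.* Put $\Sigma'=\tilde\Sigma+2\delta I$ and return
$$\tilde R=Z+\tilde m+U(\Sigma',\tilde\Theta).$$
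If $H_N(Z)=0$ or $\Sigma'$ is not positive definite, return $Z$ instead. The number of inner products is
$$\binom{N+3+d}{d}\le\min\{(d+1)^{N+3},(N+4)^d\}.$$
The remaining work is at most this number times a polynomial in $d$. This proves the cost bounds.

*The error.* On $\Omega$ we have $\Sigma+\delta I\le\Sigma'\le\Sigma+3\delta I$, and hence
$$K(\Sigma',\tilde\Theta)\le2K(\Sigma,\Theta)+2K(\delta I,\tilde\Theta-\Theta)\le2K(\Sigma,\Theta)+2\delta .$$
Lemma 2, (10) and Proposition 1 give $\mathbb E[1_\Omega|\tilde R-Z|^4]\le Cd^{15}$, and the same bound holds for $R$.

Also on $\Omega$, the conditional moments of $\tilde R-Z$ and $R-Z$ up to order three differ by at most $Cd\,\delta\,(1+|m|^2+\operatorname{tr}\Sigma)$. Taylor's formula at $Z$ and (10) therefore give
$$\big|\mathbb E\big[1_\Omega\big(a(\tilde R)-a(R)\big)\big]\big|\le Cd^c\delta .$$
The complement of $\Omega$ contributes at most $2\delta$. Now apply (6) and Lemma 1. ∎

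### 3.2. Quantum dynamics

Let $V$ be real and smooth, with all derivatives of order at least two bounded. Let $\psi_t$ solve
$$i\varepsilon\partial_t\psi_t=\hat h\psi_t,\qquad\hat h=-\tfrac{\varepsilon^2}2\Delta+V,$$
and let $\Phi^t$ be the flow of $\dot q=p$, $\dot p=-\nabla V(q)$. Put $\Lambda=\max_{2\le j\le10}\|D^jV\|_\infty$.

The usual proof of Egorov's theorem needs a number of derivatives that grows with $d$. The following version does not.

**Theorem 4.** *Let $R$ be the random point of Definition 1 for $\psi_0$, with $\kappa=\frac12$. There is a constant $C_\Lambda$, depending only on $\Lambda$, such that*
$$\big|\langle\psi_t,\mathrm{op}(a)\psi_t\rangle-\mathbb E\,a(\Phi^t(R))\big|\le\varepsilon^2\Big(C_\Lambda e^{C_\Lambda|t|}d^3\|a\|_{C^7}+r(a)\Big)$$
*for all normalized $\psi_0$, all $t\in\mathbb R$ and all $a\in C_b^\infty$.*

Let $\Pi_z$ be the projection onto $g_z=T_z\varphi_0$, and set
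$$\mathrm{op}_{\rm aw}(b)=(2\pi\varepsilon)^{-d}\int b(z)\,\Pi_z\,dz,\qquad Q(b)=\mathrm{op}_{\rm aw}\big(b-\tfrac\varepsilon4\Delta b\big).$$
Then $\|\mathrm{op}_{\rm aw}(b)\|\le\|b\|_\infty$ and $\langle\psi,Q(b)\psi\rangle=\int b\,\mu^2_\psi$. The next lemma is proved in Appendix B.

**Lemma 3.** *Let $d\varepsilon\le1$ and $\mathcal L=p\cdot\nabla_q-\nabla V\cdot\nabla_p$. For real $b\in C_c^\infty$,*
$$\big\|\tfrac i\varepsilon[\hat h,Q(b)]-Q(\mathcal Lb)\big\|\le C_\Lambda d^3\varepsilon^2\|b\|_{C^7}.$$

*Proof of Theorem 4.* By Lemma 1 and a cutoff argument, it suffices to bound
$$\int a\,\mu^2_{\psi_t}-\mathbb E\,a(\Phi^t(R))$$
for $a\in C_c^\infty$. If $d\varepsilon>1$, each of the two terms is at most $2d^3\varepsilon^2\|a\|_{C^2}$ in modulus. So assume $d\varepsilon\le1$.

The derivatives of orders one to seven of the Hamiltonian vector field have norm at most $1+\Lambda$. The variational equations, Gronwall's lemma and the chain rule give
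$$\|a\circ\Phi^s\|_{C^7}\le C_\Lambda e^{C_\Lambda|s|}\|a\|_{C^7},$$
with no dependence on $d$.

For a Schwartz function $\psi_0$, the derivative of $s\mapsto\langle\psi_s,Q(a\circ\Phi^{t-s})\psi_s\rangle$ is the expectation of the operator in Lemma 3, with $b=a\circ\Phi^{t-s}$. Integration in $s$ yields
$$\Big|\int a\,\mu^2_{\psi_t}-\int(a\circ\Phi^t)\,\mu^2_{\psi_0}\Big|\le C_\Lambda e^{C_\Lambda|t|}d^3\varepsilon^2\|a\|_{C^7}.$$
This extends to $\psi_0\in L^2$ by density. It remains to apply (6) to $a\circ\Phi^t$. ∎

The same argument applies to the output $\tilde R$ of Theorem 3, with $d^c$ in place of $d^3$.

## Appendix A. Proof of Lemma 2

Order the eigenvalues so that $\lambda_1\le\dots\le\lambda_n$, and write $v_i=v\cdot f_i$. All eigenbases are chosen by a fixed Borel rule. Collecting the monomials of the cubic form according to their smallest index gives
$$\Theta[v,v,v]=\sum_iv_i\,B_i[v,v].$$
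Here $B_i$ is a symmetric matrix on $\operatorname{span}(f_i,\dots,f_n)$ with $|B_i|\le3|\Theta[f_i]|$. In particular, $B_i=0$ if $\lambda_i=0$. Diagonalize
$$B_i=\sum_\nu\beta_{i\nu}\,w_{i\nu}w_{i\nu}^T$$
in an orthonormal basis of this span.

For $b>0$ and $t\in\mathbb R$, the two roots of $x^2=(t/b)x+b$ have opposite signs. Let $\theta$ be the centered random variable supported on them. The equation gives
$$\mathbb E\theta^2=b,\qquad\mathbb E\theta^3=t,\qquad\mathbb E\theta^4=t^2/b+b^2 .$$
For $\lambda_i>0$, let $\theta_{i\nu}$ be such a variable with $b=\lambda_i/(3n)$ and $t=\beta_{i\nu}/6$. Put
$$U_{i\nu}=\theta_{i\nu}\big(\zeta\zeta'f_i+(\zeta+\zeta')w_{i\nu}\big),$$
where $\zeta,\zeta'$ are uniform random signs. All variables are independent and are drawn afresh for each pair $(i,\nu)$. These vectors are centered, and
$$\mathbb E(v\cdot U_{i\nu})^2=\frac{\lambda_i}{3n}\big(v_i^2+2(v\cdot w_{i\nu})^2\big),\qquad\mathbb E(v\cdot U_{i\nu})^3=\beta_{i\nu}\,v_i\,(v\cdot w_{i\nu})^2 .$$
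The third moments add up to $\Theta[v,v,v]$. The second moments add up to at most
$$\frac13\sum_i\lambda_iv_i^2+\frac2{3n}\sum_i\lambda_i\sum_{j\ge i}v_j^2\le\Sigma[v,v].$$

Let $U_0$ be an independent centered Gaussian vector with the missing covariance, and set
$$U=U_0+\sum_{i,\nu}U_{i\nu}.$$
It has the required second and third moments. For independent centered vectors,
$$\mathbb E\Big|\sum_jX_j\Big|^4\le\sum_j\mathbb E|X_j|^4+3\Big(\sum_j\mathbb E|X_j|^2\Big)^2 .$$
The bound on $\mathbb E|U|^4$ follows, because $\mathbb E|U_0|^4\le3(\operatorname{tr}\Sigma)^2$, $|U_{i\nu}|\le3|\theta_{i\nu}|$ and
$$\sum_{i,\nu}\mathbb E\,\theta_{i\nu}^4\le nK(\Sigma,\Theta)+(\operatorname{tr}\Sigma)^2 .$$
The change of basis for $\Theta$ and the $O(n)$ eigendecompositions take $O(n^4)$ operations. ∎

## Appendix B. Proof of Lemma 3

We use an expansion of the kind familiar from the anti-Wick calculus [14, 19, 8], and keep track of the dimension. The semiclassical Fourier transform rotates phase space and turns the kinetic energy into the potential $\frac12|q|^2$. It therefore suffices to prove the estimate with $V$ and $\mathcal L_V=-\nabla V\cdot\nabla_p$ in place of $\hat h$ and $\mathcal L$.

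Put $f=b-\frac\varepsilon4\Delta b$, so that $\|f\|_{C^5}\le2\|b\|_{C^7}$. At each point $z=(q,p)$, split $V$ into its Taylor polynomial of degree five at $q$ and a remainder $r_q$. Then $|r_q(x)|\le\Lambda|x-q|^6$. Plancherel's theorem in $p$ gives
$$(2\pi\varepsilon)^{-d}\int|\langle r_qg_z,\phi\rangle|^2\,dz=\iint|r_q(x)\,\varphi_0(x-q)\,\phi(x)|^2\,dx\,dq\le C\Lambda^2(d\varepsilon)^6\|\phi\|^2 .$$
By the Cauchy–Schwarz inequality, the remainders contribute an operator of norm at most $C\Lambda(d\varepsilon)^3\|f\|_\infty$ to $V\mathrm{op}_{\rm aw}(f)$.

Let $\mathcal D=\frac12(\nabla_q-i\nabla_p)$. The Gaussian kernel of $\Pi_z$ satisfies $(x-q)\Pi_z=\varepsilon\mathcal D\Pi_z$. Since $[\varepsilon\mathcal D_j,x_k-q_k]=-\frac\varepsilon2\delta_{jk}$, we obtain
$$e^{\lambda\cdot(x-q)}\Pi_z=e^{\varepsilon|\lambda|^2/4}e^{\varepsilon\lambda\cdot\mathcal D}\Pi_z$$
as power series in $\lambda$. We apply this to the Taylor polynomials and integrate by parts in $z$. Up to the remainder above, $V\mathrm{op}_{\rm aw}(f)=\mathrm{op}_{\rm aw}(F)$ with
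$$F=\sum_{|\beta|+2k\le5}\frac{(-1)^{|\beta|}\varepsilon^{|\beta|+k}}{\beta!\,4^kk!}\,\mathcal D^\beta\big(f\,\partial_q^\beta\Delta^kV\big).$$
The corresponding anti-Wick symbol of $\frac i\varepsilon[V,\mathrm{op}_{\rm aw}(f)]$ is $-\frac2\varepsilon\operatorname{Im}F$.

The terms with $\beta=0$ are real and drop out. Fix $j=|\beta|$ and $k$ with $j+k\ge3$. The corresponding terms consist of at most $Cd^{j+k}$ products of a derivative of $f$ of order at most five and a derivative of $V$ of order between three and ten. Since $d\varepsilon\le1$, they contribute at most $C\Lambda d^3\varepsilon^2\|f\|_{C^5}$ to the commutator.

The remaining cases $(j,k)=(1,0),(1,1),(2,0)$ contribute
$$\mathcal L_Vf+\tfrac\varepsilon4\big(\nabla\Delta V\cdot\nabla_pf+2D^2V:\nabla_q\nabla_pf\big)=\mathcal L_Vf-\tfrac\varepsilon4[\Delta,\mathcal L_V]f .$$
By the definition of $f$, this equals
$$\big(1-\tfrac\varepsilon4\Delta\big)\mathcal L_Vb+\tfrac{\varepsilon^2}{16}[\Delta,\mathcal L_V]\Delta b .$$
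The first term is the anti-Wick symbol of $Q(\mathcal L_Vb)$. The second is bounded by $C\Lambda d^3\varepsilon^2\|b\|_{C^4}$. ∎

## References

[1] A. Boulkhemair, On the Fefferman–Phong inequality, *Ann. Inst. Fourier* 58 (2008).

[2] A. Bouzouina, D. Robert, Uniform semiclassical estimates for the propagation of quantum observables, *Duke Math. J.* 111 (2002).

[3] A. Budiyono, D. Rohrlich, Quantum mechanics as classical statistical mechanics with an ontic extension and an epistemic restriction, *Nat. Commun.* 8 (2017).

[4] L. Cohen, Y. I. Zaparovanny, Positive quantum joint distributions, *J. Math. Phys.* 21 (1980).

[5] B. Efron, Tweedie's formula and selection bias, *J. Amer. Statist. Assoc.* 106 (2011).

[6] C. Fefferman, D. H. Phong, On positivity of pseudo-differential operators, *Proc. Natl. Acad. Sci. USA* 75 (1978).

[7] G. B. Folland, *Harmonic Analysis in Phase Space*, Princeton University Press, 1989.

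[8] N. Lerner, *Metrics on the Phase Space and Non-Selfadjoint Pseudo-Differential Operators*, Birkhäuser, 2010.

[9] F. Golse, T. Paul, The Schrödinger equation in the mean-field and semiclassical regime, *Arch. Ration. Mech. Anal.* 223 (2017).

[10] M. de Gosson, *Symplectic Methods in Harmonic Analysis and in Mathematical Physics*, Birkhäuser, 2011.

[11] R. L. Hudson, When is the Wigner quasi-probability density non-negative?, *Rep. Math. Phys.* 6 (1974).

[12] A. Hyvärinen, A noise-corrected Langevin algorithm and sampling by half-denoising, arXiv:2410.05837.

[13] J. Keller, The spectrogram expansion of Wigner functions, arXiv:1607.00362.

[14] J. Keller, C. Lasser, Propagation of quantum expectations with Husimi functions, *SIAM J. Appl. Math.* 73 (2013).

[15] J. Keller, F. Luef, Polyanalytic Toeplitz operators: isomorphisms, symbolic calculus and approximation of Weyl operators, arXiv:1905.07741.

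[16] J. Keller, C. Lasser, T. Ohsawa, A new phase space density for quantum expectations, *SIAM J. Math. Anal.* 48 (2016).

[17] C. Lasser, C. Lubich, Computing quantum dynamics in the semiclassical regime, *Acta Numer.* 29 (2020).

[18] F. Soto, P. Claverie, When is the Wigner function of multidimensional systems nonnegative?, *J. Math. Phys.* 24 (1983).

[19] N. Lerner, Y. Morimoto, On the Fefferman–Phong inequality and a Wiener-type algebra of pseudodifferential operators, *Publ. Res. Inst. Math. Sci.* 43 (2007).

[20] C. Meng, Y. Song, W. Li, S. Ermon, Estimating high order gradients of the data distribution by denoising, arXiv:2111.04726.

[21] L. Polterovich, Quantum unsharpness and symplectic rigidity, *Lett. Math. Phys.* 102 (2012).

[22] M. Zworski, *Semiclassical Analysis*, American Mathematical Society, 2012.
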